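\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Monotonicity and nonexistence for fractional problems in the half space via a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Fall and Weth that bounded positive solutions of $\Ds u=f(u)$ in a half space, with zero exterior data, increase in the normal direction. The only tool is a mean value formula, obtained by testing the equation with dilates of one bump function. It allows the planes to be moved in steps of fixed length, without Green functions, H\"older estimates or limits of translated solutions. For $f(u)=u^q$, the same formula excludes bounded positive solutions for every $q\ge1$.
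\end{abstract}

\section{Introduction}

Let $N\ge1$, $s\in(0,1)$ and $\R^N_+:=\{x\in\R^N: x_1>0\}$. This note deals with bounded solutions of
\begin{equation}\label{eq:P}
\left\{
\begin{aligned}
&\Ds u=f(u),\quad u\ge0 &&\qquad\text{in }\R^N_+,\\
&u=0 &&\qquad\text{in }\R^N\setminus\R^N_+,
\end{aligned}
\right.
\end{equation}
where $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz continuous.

Solutions are understood as in \cite{FW}. For $\zeta\in C_c^\infty(\R^N)$ we put
\begin{equation}\label{eq:def}
\Ds\zeta(x)=a_{N,s}\lim_{\eps\to0}\int_{|x-y|>\eps}\frac{\zeta(x)-\zeta(y)}{|x-y|^{N+2s}}\,dy,
\end{equation}
with $a_{N,s}>0$ chosen so that the symbol is $|\xi|^{2s}$. For $u,g\in L^\infty(\R^N)$, the equation $\Ds u=g$ in $\R^N_+$ means that
\begin{equation}\label{eq:weak}
\int_{\R^N}u\,\Ds\zeta\,dx=\int_{\R^N_+}g\,\zeta\,dx\qquad\text{for all }\zeta\in C_c^\infty(\R^N_+).
\end{equation}
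We will see that $u$ then has a representative which is continuous in $\R^N_+$. Pointwise statements refer to this representative. Our main purpose is to give a simple proof of the following result.

\begin{Theorem}\label{thm:mono}
Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing and locally Lipschitz continuous, and let $u$ be a bounded solution of \eqref{eq:P}. Then either $u\equiv0$, or $u$ is positive and strictly increasing in $x_1$ in $\R^N_+$.
\end{Theorem}

This contains the main theorem of Fall and Weth \cite[Theorem 1.1]{FW}, who also assume that $f>0$ on $(0,\infty)$ and that the difference quotients of $f$ tend to zero at the origin. The method also yields a Liouville theorem.

\begin{Theorem}\label{thm:liou}
Let $f:[0,\infty)\to[0,\infty)$ be locally Lipschitz continuous, and let $f(t)/t$ be nondecreasing on $(0,\infty)$. Then $u\equiv0$ is the only bounded solution of \eqref{eq:P}. In particular, this holds for $f(t)=t^q$ with any $q\ge1$.
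\end{Theorem}

In \cite[Theorem 1.2]{FW} this is deduced from the full space theorem of Jin, Li and Xiong \cite{JLX} for $f(t)=t^q$ with $q>1$, under the restriction $q<\frac{N-1+2s}{N-1-2s}$ if $N>1+2s$. We do not use \cite{JLX}, and we are not aware of an earlier proof for the full range of exponents.

Let us compare our argument with the known ones. Fall and Weth represent $u$ by the Green function of the half space, prove interior and boundary H\"older estimates, and move planes in the integral equation. To continue past a critical position, they take a limit of translates of $u$ and distinguish three cases. Related results are due to Quaas and Xia \cite{QX}. Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} adapted the scheme of \cite{FW} to classical solutions with arbitrary $f\in C^1$, and locally Lipschitz $f$ were treated in \cite{BGQ}. Proofs by the direct method of moving planes \cite{CLL} appear in \cite{DQ,CW} and in the recent work of Chen, Guo and Wu \cite{CGW}, which allows classical solutions that are only bounded on strips. The proof in \cite{CGW} combines a boundary H\"older estimate, a narrow region principle, two ``averaging effects'' and a normalized sequence of solutions. Several of these papers admit nonlinearities which we do not consider. Our contribution to Theorem~\ref{thm:mono} is its proof.

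The idea is to compare $u$ with a single average $U=K_r*u$, where $K_r$ is a positive kernel with Lipschitz logarithm. If $u$ lies below its reflection at a plane, then so does $U$, with a fixed multiplicative margin. Since $\log U$ is Lipschitz, the inequality for $U$ survives when the plane is moved by a fixed amount. It then passes back to $u$. These estimates are homogeneous in $u$, so regions where $u$ is small need no separate treatment, and neither does the start of the procedure.

Some ingredients have well-known precedents. Mean value formulas for $\Ds$ go back to Riesz \cite{R}, and regularized versions are used in \cite{BB,S}. We obtain ours by integrating over dilations, as in Calder\'on's reproducing formula \cite{C}. The folding identity \eqref{eq:fold} is the usual device behind antisymmetric maximum principles \cite{JW,CLL}. Lemma~\ref{lem:back} plays the role of a narrow region principle, and Lemma~\ref{lem:margin} is a homogeneous relative of the averaging effects of \cite{CGW}. For $s=1$, nonexistence of bounded positive solutions for all $q>1$ is due to Chen, Lin and Zou \cite{CLZ}. Still for $s=1$, Li and Souplet \cite{LS} work under the above condition on $f(t)/t$ and compare $u$ on strips with its limit $\tilde u$ as $x_1\to\infty$, using the potential $f(\tilde u)/\tilde u$. We use this device too, with a reflection and the mean value formula in place of their affine interpolant and energy argument.

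We construct the kernel in Section~\ref{sec:prel} and derive the mean value formula in Section~\ref{sec:rep}. Sections~\ref{sec:mono} and~\ref{sec:liou} contain the proofs of Theorems~\ref{thm:mono} and~\ref{thm:liou}. None of the results quoted above is used in the proofs.

\section{Preliminaries}\label{sec:prel}

Let $B_\rho$ be the open ball of radius $\rho$ about the origin. We recall that for $\zeta\in C_c^\infty(\R^N)$ the limit in \eqref{eq:def} is uniform in $x$. The function $\Ds\zeta$ is smooth and integrable, and its integral is zero because the symbol vanishes at $\xi=0$.

\begin{Lemma}\label{lem:kernel}
There are smooth radial functions $\phi\ge0$ and $K>0$ on $\R^N$, with $\phi\in C_c^\infty(B_1)$ and $\int K=1$, and a constant $C_0>0$ such that
\begin{align}
&\operatorname{div}\bigl(zK(z)\bigr)=\Ds\phi(z)&&\text{for all }z,\label{eq:div}\\
&K(z)>K(z')&&\text{if }|z|<|z'|\text{ and }|z'|\ge1,\label{eq:decr}\\
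&K(z')\ge e^{-C_0|z-z'|}K(z)&&\text{for all }z,z'.\label{eq:loglip}
\end{align}
\end{Lemma}

\begin{proof}
Take a nonzero radial function $\phi\in C_c^\infty(B_1)$ which is nonincreasing in $|z|$, and put
\[
\psi:=\Ds\phi,\qquad K(z):=\int_0^1t^{N-1}\psi(tz)\,dt.
\]
Then $K$ is smooth and radial, and $NK+z\cdot\nabla K=\psi$, which is \eqref{eq:div}. We have $K(0)=\psi(0)/N>0$, since $\phi$ is maximal at $0$. For $z\neq0$ and $B=B_{|z|}$, polar coordinates and \eqref{eq:def} give
\begin{equation}\label{eq:pos}
|S^{N-1}|\,|z|^NK(z)=\int_B\psi\,dx=a_{N,s}\int_B\int_{\R^N\setminus B}\frac{\phi(x)-\phi(y)}{|x-y|^{N+2s}}\,dy\,dx>0.
\end{equation}
Here the contribution of $B\times B$ to the truncated integrals cancels by antisymmetry. The remaining integrand is nonnegative, and it is positive for small $|x|$ and large $|y|$. Thus $K>0$.

For $|z|\ge1$, the quantity $-\psi(z)=a_{N,s}\int\phi(y)|z-y|^{-N-2s}\,dy$ lies between two positive multiples of $|z|^{-N-2s}$. So does $K(z)$, by \eqref{eq:pos} and $\int_B\psi=-\int_{\R^N\setminus B}\psi$. Hence $K$ is integrable, and with some $C>0$,
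\[
-CK\le z\cdot\nabla K=\psi-NK<0\qquad\text{for }|z|\ge1.
\]
It follows that $|\nabla K|/K$ is bounded outside $B_1$, and therefore on $\R^N$. This gives \eqref{eq:loglip}. It also follows that $K$ decreases strictly to zero outside $B_1$. If $R>1$ is so large that $K<\min_{\overline{B_1}}K$ outside $B_R$, then $K(z)>K(z')$ whenever $|z|<|z'|$ and $|z'|\ge R$. Finally, we replace $\phi$ and $K$ by $c\,\phi(R\,\cdot)$ and $cR^{2s}K(R\,\cdot)$, with $c>0$ chosen so that the new kernel has integral $1$. This achieves \eqref{eq:decr} and preserves the other properties, with a new $C_0$.
\end{proof}

For $\rho>0$ we set
\[
K_\rho:=\rho^{-N}K(\cdot/\rho),\qquad\phi_\rho:=\rho^{-N}\phi(\cdot/\rho),\qquad G^\rho:=\int_0^\rho t^{2s-1}\phi_t\,dt.
\]
The function $G^\rho$ is radial and nonnegative, and it vanishes outside $B_\rho$. Its integral is $\kappa\rho^{2s}$, where $\kappa:=\frac1{2s}\int\phi$.

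\section{Mean value representation on the half space}\label{sec:rep}

\begin{Theorem}\label{thm:mean}
Let $u,g\in L^\infty(\R^N)$ satisfy $\Ds u=g$ in $\R^N_+$. After a change on a null set, $u$ is continuous in $\R^N_+$ and
\begin{equation}\label{eq:mean}
u(x)=K_\rho*u(x)+G^\rho*g(x)\qquad\text{whenever }0<\rho\le x_1.
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{eq:div} and scaling, $\partial_tK_t=-t^{2s-1}\Ds\phi_t$. We integrate over $t\in(\eps,\rho)$ and convolve with $u$. Since $\phi_t(x-\cdot)$ is a test function in \eqref{eq:weak} for $t\le x_1$, Fubini's theorem yields
\[
K_\eps*u(x)=K_\rho*u(x)+\int_\eps^\rho t^{2s-1}\,\phi_t*g(x)\,dt\qquad\text{for }x_1\ge\rho.
\]
As $\eps\to0$, the left hand side tends to $u$ in $L^1_{loc}$. The right hand side tends uniformly to $K_\rho*u+G^\rho*g$, which is continuous because $K_\rho$ and $G^\rho$ are integrable. As $\rho>0$ is arbitrary, both claims follow.
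\end{proof}

From now on, $u$ is a bounded solution of \eqref{eq:P} and $L>0$ is a Lipschitz constant of $f$ on $[0,\|u\|_{L^\infty}]$. Since $f\ge0$, we have
\begin{equation}\label{eq:super}
u(x)\ge K_\rho*u(x)\qquad\text{whenever }0<\rho\le x_1.
\end{equation}
In particular, either $u\equiv0$ or $u>0$ in $\R^N_+$.

\section{Proof of the monotonicity result}\label{sec:mono}

Let $f$ be nondecreasing. For $\lambda\ge0$ we write $\Sigma_\lambda:=\{0<x_1<\lambda\}$ and
\[
x^\lambda:=(2\lambda-x_1,x_2,\dots,x_N),\qquad u_\lambda(x):=u(x^\lambda),\qquad w_\lambda:=u-u_\lambda.
\]
Note that $w_\lambda=-u_\lambda\le0$ in $\{x_1\le0\}$. We shall prove, for every $\lambda$, the property
\[
w_\lambda\le0\quad\text{in }\Sigma_\lambda.\tag{$\cC_\lambda$}
\]

Two observations will be used. First, $w_\lambda$ is odd under the reflection, so
\begin{equation}\label{eq:fold}
K_\rho*w_\lambda(x)=\int_{\{y_1<\lambda\}}\bigl[K_\rho(x-y)-K_\rho(x-y^\lambda)\bigr]w_\lambda(y)\,dy.
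\end{equation}
If $x_1\le\lambda-\rho$, the bracket is positive by \eqref{eq:decr}, because $|x-y|<|x-y^\lambda|$ and $|x-y^\lambda|\ge\rho$.

Second, let $\lambda>0$ and $m_\lambda:=\sup_{\Sigma_\lambda}w_\lambda^+<\infty$. Since $f$ is nondecreasing, $f(u)-f(u_\lambda)\le Lm_\lambda$ in $\Sigma_\lambda$. Subtracting \eqref{eq:mean} at $x^\lambda$ from \eqref{eq:mean} at $x$, and using that the kernels are radial, we get
\begin{equation}\label{eq:sub}
w_\lambda(x)\le K_\rho*w_\lambda(x)+\kappa L\rho^{2s}m_\lambda\qquad\text{if }0<\rho\le\min\{x_1,\lambda-x_1\}.
\end{equation}

We now fix $r>0$ such that
\[
\kappa L(2r)^{2s}<\theta:=\int_{\{z_1>1\}}K(z)\,dz,
\]
and put $U:=K_r*u$ and $\beta:=C_0/r$. Then $K_r*w_\lambda(x)=U(x)-U(x^\lambda)$. Moreover, \eqref{eq:loglip} and $u\ge0$ imply
\begin{equation}\label{eq:U}
U(y)\ge e^{-\beta|x-y|}U(x)\qquad\text{for all }x,y\in\R^N.
\end{equation}
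The first lemma passes from $U$ to $u$.

\begin{Lemma}\label{lem:back}
Let $\lambda>0$. If $U(x)\le U(x^\lambda)$ whenever $2r<x_1<\lambda-2r$, then $(\cC_\lambda)$ holds.
\end{Lemma}

\begin{proof}
Let $x\in\Sigma_\lambda$ and $d:=\min\{x_1,\lambda-x_1\}$. If $d>2r$, we take $\rho=r$, so that $K_\rho*w_\lambda(x)\le0$ by assumption. If $d\le2r$, we take $\rho=d$. The complement of $\Sigma_\lambda$ then contains a half space at distance $\rho$ from $x$, and \eqref{eq:fold} gives
\[
K_\rho*w_\lambda(x)\le m_\lambda\int_{\Sigma_\lambda}K_\rho(x-y)\,dy\le(1-\theta)m_\lambda.
\]
In both cases, \eqref{eq:sub} shows that $w_\lambda(x)\le\bigl(1-\theta+\kappa L(2r)^{2s}\bigr)m_\lambda$. The factor lies in $(0,1)$, so $m_\lambda=0$.
\end{proof}

The second lemma passes from $u$ to $U$ and gains a margin.

\begin{Lemma}\label{lem:margin}
For every $\Lambda\ge r$ there is $c>0$ with the following property. If $\mu\in[0,\Lambda]$ and $(\cC_\mu)$ holds, then
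\[
U(x^\mu)\ge(1+c)\,U(x)\qquad\text{whenever }0\le x_1\le\mu-r.
\]
\end{Lemma}

\begin{proof}
Let $0\le x_1\le\mu-r$. If $y_1<0$, then $(y^\mu)_1>r$, so \eqref{eq:super} and \eqref{eq:U} give
\[
-w_\mu(y)=u(y^\mu)\ge U(y^\mu)\ge e^{-\beta|x-y^\mu|}U(x).
\]
Since also $-w_\mu\ge0$ in $\Sigma_\mu$, it follows from \eqref{eq:fold} that
\[
U(x^\mu)-U(x)\ge U(x)\int_{\{y_1<0\}}\bigl[K_r(x-y)-K_r(x-y^\mu)\bigr]e^{-\beta|x-y^\mu|}\,dy.
\]
The integral depends only on $(x_1,\mu)$. On the compact set $\{0\le x_1\le\mu-r,\ \mu\le\Lambda\}$ it is positive and, by dominated convergence, continuous. We take $c$ to be its minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Fix $\Lambda\ge r$, take $c$ from Lemma~\ref{lem:margin}, and choose $h\in(0,r]$ with $e^{2\beta h}\le1+c$. Suppose that $(\cC_\mu)$ holds for some $\mu\in[0,\Lambda]$, and let $\mu<\lambda\le\mu+h$. If $2r<x_1<\lambda-2r$, then $0\le x_1\le\mu-r$. Since $|x^\lambda-x^\mu|\le2h$, we obtain from \eqref{eq:U} and Lemma~\ref{lem:margin} that
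\[
U(x^\lambda)\ge e^{-2\beta h}U(x^\mu)\ge e^{-2\beta h}(1+c)\,U(x)\ge U(x).
\]
Hence $(\cC_\lambda)$ holds by Lemma~\ref{lem:back}. As $(\cC_0)$ is vacuously true, finitely many such steps give $(\cC_\lambda)$ for all $\lambda\le\Lambda$. Since $\Lambda$ is arbitrary, $(\cC_\lambda)$ holds for all $\lambda>0$.

Now let $u\not\equiv0$. Then $u>0$ in $\R^N_+$, so $w_\lambda<0$ in $\{y_1<0\}$. For $x\in\Sigma_\lambda$ and $\rho=\min\{x_1,\lambda-x_1\}$, we infer from \eqref{eq:sub}, where $m_\lambda=0$, and from \eqref{eq:fold} that
\[
w_\lambda(x)\le K_\rho*w_\lambda(x)<0.
\]
Given $0<a<b$, the choice $\lambda=\frac{a+b}2$ yields $u(a,x_2,\dots,x_N)<u(b,x_2,\dots,x_N)$.
\end{proof}

\section{Proof of the Liouville theorem}\label{sec:liou}

Let $f$ be as in Theorem~\ref{thm:liou}. Then $f(0)=0$ and $f$ is nondecreasing. Assume that $u\not\equiv0$. By Theorem~\ref{thm:mono}, the limit
\[
\tilde u(x):=\lim_{\tau\to\infty}u(x+\tau e_1),\qquad x\in\R^N,
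\]
exists. It is bounded, positive and independent of $x_1$, and $u\le\tilde u$. The function $V:=f(\tilde u)/\tilde u$ is also independent of $x_1$, and $0\le V\le L$. The monotonicity of $f(t)/t$ gives
\begin{equation}\label{eq:V}
f(u)\le Vu\quad\text{and}\quad f(u_\lambda)\le Vu_\lambda\qquad\text{in }\R^N.
\end{equation}
Applying \eqref{eq:mean} at $x+\tau e_1$ and letting $\tau\to\infty$, we find by dominated convergence that
\begin{equation}\label{eq:limit}
\tilde u=K_\rho*\tilde u+G^\rho*(V\tilde u)\qquad\text{in $\R^N$ for all }\rho>0.
\end{equation}

\begin{Lemma}\label{lem:tail}
For every $\lambda>0$ there is $\delta\in(0,1)$ such that, for either sign,
\[
\int_{\{\pm z_1>\rho\}}K_\rho(z)\,\tilde u(x-z)\,dz\ge\delta\,\tilde u(x)\qquad\text{for }x\in\R^N,\ 0<\rho\le\lambda.
\]
\end{Lemma}

\begin{proof}
Fix $x$ and let $Y(\rho):=K_\rho*\tilde u(x)$. By \eqref{eq:limit},
\[
Y(\rho)=\tilde u(x)-\int_0^\rho t^{2s-1}\,\phi_t*(V\tilde u)(x)\,dt.
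\]
Choose $C_1>0$ with $L\phi\le C_1K$. Then $Y$ is absolutely continuous, $Y(0^+)=\tilde u(x)$, and $Y'\ge-C_1\rho^{2s-1}Y$ almost everywhere. Hence $Y(\rho)\ge e^{-C_1\lambda^{2s}/(2s)}\,\tilde u(x)$ for $\rho\le\lambda$.

Next, $K_\rho(z\pm\rho e_1)\ge e^{-C_0}K_\rho(z)$ by \eqref{eq:loglip}. Since $\tilde u$ does not depend on the first variable and $K_\rho$ is even in it, the integral in the statement is at least
\[
e^{-C_0}\int_{\{\pm z_1>0\}}K_\rho(z)\,\tilde u(x-z)\,dz=\tfrac12e^{-C_0}\,Y(\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liou}]
Fix $\lambda>0$ and consider
\[
v:=u+u_\lambda-\tilde u,\qquad M:=\sup_{\R^N}\frac{v^+}{\tilde u}\le1.
\]
At each point outside $\Sigma_{2\lambda}$, one of $u$ and $u_\lambda$ vanishes. Hence $v\le0$ there.

Let $x\in\Sigma_{2\lambda}$ and $\rho:=\min\{x_1,2\lambda-x_1\}\le\lambda$. We add \eqref{eq:mean} at $x$ and at $x^\lambda$, subtract \eqref{eq:limit}, and use \eqref{eq:V}. This gives
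\begin{align*}
v(x)&\le K_\rho*v(x)+G^\rho*(Vv)(x)\\
&\le M\Bigl(\int_{\Sigma_{2\lambda}}K_\rho(x-y)\,\tilde u(y)\,dy+G^\rho*(V\tilde u)(x)\Bigr)\\
&=M\Bigl(\tilde u(x)-\int_{\R^N\setminus\Sigma_{2\lambda}}K_\rho(x-y)\,\tilde u(y)\,dy\Bigr)\le(1-\delta)M\,\tilde u(x).
\end{align*}
The equality is \eqref{eq:limit} again. The last inequality follows from Lemma~\ref{lem:tail}, because the complement of $\Sigma_{2\lambda}$ contains a half space at distance $\rho$ from $x$. Therefore $M\le(1-\delta)M$, and so $M=0$.

On the hyperplane $\{x_1=\lambda\}$, the inequality $v\le0$ reads $2u\le\tilde u$. Letting $\lambda\to\infty$, we arrive at $2\tilde u\le\tilde u$, which contradicts $\tilde u>0$.
\end{proof}

\end{document}
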